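# Short proofs of Katzourakis's existence theorems for $\mathcal D$-solutions, and the exact range of uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katzourakis [K] proved two main theorems on $\mathcal D$-solutions: existence, uniqueness and partial regularity for fully nonlinear degenerate elliptic systems, and existence for the $\infty$-Laplace system. We give short proofs of both, under weaker hypotheses. For the first, we slice the domain by planes on which the linear problem is the scalar Poisson equation. For the second, we construct a piecewise affine solution directly. We also show that the uniqueness clause of the first theorem, read literally, is false in general. We prove it in every case where it is true, and prove a corrected form in all cases.

## 1. Statements

### 1.1 Setting

The definitions are those of [K]. Let $\mathbb S$ be the space of tensors $X=(X_{\alpha ij})$, with $\alpha\le N$ and $i,j\le n$, that are symmetric in $i,j$. Write $a\vee b=\frac12(a\otimes b+b\otimes a)$. A subspace and the orthogonal projection onto it are denoted by the same letter. The norm of $L^2(\Omega)$ is $\|\cdot\|$.

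**$\mathcal D$-solutions.** Fix *frames*: an orthonormal basis $(E^\alpha)$ of $\mathbb R^N$ and, for each $\alpha$, an orthonormal basis $(e_i^\alpha)$ of $\mathbb R^n$. Extend a measurable map $u:\Omega\to\mathbb R^N$ by zero, and put $u_\alpha=E^\alpha\cdot u$. With $\partial_a^t v(x)=(v(x+ta)-v(x))/t$ and $h=(h_1,h_2)$, set
$$H_hu=\sum_{\alpha,i,j}\big(\partial^{h_2}_{e_j^\alpha}\partial^{h_1}_{e_i^\alpha}u_\alpha\big)\,E^\alpha\otimes(e_i^\alpha\vee e_j^\alpha).$$
A *diffuse hessian* of $u$ is a measurable family $(\vartheta_x)$ of probability measures on the one-point compactification $\overline{\mathbb S}=\mathbb S\cup\{\infty\}$ such that, along some sequences of steps,
$$\lim_{h_2\to0}\lim_{h_1\to0}\int_\Omega\Psi(x,H_hu(x))\,dx=\int_\Omega\int\Psi(x,X)\,d\vartheta_x(X)\,dx\tag{1}$$
for all $\Psi\in L^1(\Omega;C(\overline{\mathbb S}))$. Diffuse hessians exist by weak\* compactness.

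The map $u$ is a *$\mathcal D$-solution* of $F(\cdot,D^2u)=f$ if, for every diffuse hessian and every $\Phi\in C_c(\mathbb S)$,
$$\int\Phi(X)\big(F(x,X)-f(x)\big)\,d\vartheta_x(X)=0\quad\text{for a.e. }x.\tag{2}$$

**Hypotheses.** Let $\mathbf A\neq0$ have the form
$$\mathbf A_{\alpha i\beta j}=\sum_\gamma B^\gamma_{\alpha\beta}A^\gamma_{ij}.$$
Here all $A^\gamma,B^\gamma$ are symmetric and nonnegative, and the $B^\gamma$ have mutually orthogonal ranges. Put $(\mathbf A:X)_\alpha=\sum\mathbf A_{\alpha i\beta j}X_{\beta ij}$. Let $\Pi$ be the range of $\mathbf A$ acting on $N\times n$ matrices, and define
$$\begin{aligned}
\Sigma&=\operatorname{span}\{\eta:\ \eta\otimes a\in\Pi\text{ for some }a\ne0\},\\
\Xi&=\operatorname{span}\{\eta\otimes(a\vee b):\ \eta\otimes a,\ \eta\otimes b\in\Pi\},\\
\nu&=\min\{\langle\mathbf A(\eta\otimes a),\eta\otimes a\rangle:\ |\eta|=|a|=1,\ \eta\otimes a\in\Pi\}>0.
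\end{aligned}$$

Let $F:\Omega\times\mathbb S\to\Sigma$ be a Carathéodory map with $F(\cdot,0)\in L^2$. Assume that, for a.e. $x$ and all $X,Z$,
$$\big|\mathbf A:Z-\omega(x)\big(F(x,X+Z)-F(x,X)\big)\big|\le c_1\nu|\Xi Z|+c_2|\mathbf A:Z|,\tag{3}$$
where $c_1,c_2\ge0$, $c_1+c_2<1$, $\omega>0$ and $\omega,1/\omega\in L^\infty(\Omega)$.

**The fibre space.** The space $\mathscr W^{2,2}$ is the $L^2$-closure of the triples $(\Sigma v,\Pi Dv,\Xi D^2v)$ with $v\in W^{2,2}(\Omega,\mathbb R^N)$. The space $\mathscr W_0^{1,2}$ is the $L^2$-closure of the pairs $(\Sigma v,\Pi Dv)$ with $v\in W_0^{1,2}(\Omega,\mathbb R^N)$. An element is identified with its first entry $u$, and the third entry is written $G^2u$. Put $\mathscr W=\mathscr W_0^{1,2}\cap\mathscr W^{2,2}$. Membership in $\mathscr W$ is the partial regularity asserted in [K].

We add one term. A *reduced $\mathcal D$-solution* is defined by (1) and (2) with $\Xi H_hu$ in place of $H_hu$. This discards only entries on which $F$ does not depend; see (4) below.

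### 1.2 Results

**Theorem 1.** *Let $\Omega\subset\mathbb R^n$ be bounded, open and convex, and let $\mathbf A,F$ be as above. There are frames, depending only on $\mathbf A$, such that the following holds for every $f\in L^2(\Omega,\Sigma)$.*

* **(a)** *There is exactly one $u\in\mathscr W$ with $F(\cdot,G^2u)=f$ a.e. It is a $\mathcal D$-solution of $F(\cdot,D^2u)=f$.*
* **(b)** *It is the unique reduced $\mathcal D$-solution in $\mathscr W$. If $\Pi=\Sigma\otimes\mathbb R^n$, it is the unique $\mathcal D$-solution in $\mathscr W$.*
* **(c)** *If $\Omega$ is strictly convex with $C^1$ boundary, then $\mathcal H^{n-1}$-a.e. $x\in\partial\Omega$ is a vanishing Lebesgue point: the mean of $|u|$ over $\Omega\cap B_r(x)$ tends to $0$ as $r\to0$.*

The theorem in [K, §4.2] assumes in addition that $\Omega$ is strictly convex and $C^2$ throughout, and that the $A^\gamma$ share an eigenvector for their least positive eigenvalues. It asserts uniqueness among all $\mathcal D$-solutions in $\mathscr W$, with no condition on $\Pi$. This is the only assertion of that theorem not contained in Theorem 1, and it fails in every case that (b) omits.

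**Proposition 2.** *In the setting of Theorem 1, suppose $\Pi\ne\Sigma\otimes\mathbb R^n$. Then for every $f$ and every choice of frames, $\mathscr W$ contains infinitely many $\mathcal D$-solutions.*

The gap in [K] is in the final step, "Necessity", of §4.4. There a truncation of $H_hw$ is replaced by a truncation of $\Xi H_hw$, but truncation does not commute with $\Xi$. The condition actually used after this replacement is that of a reduced solution.

The second main theorem of [K] concerns the system
$$\Delta_\infty u=\big(Du\otimes Du+|Du|^2[\![Du]\!]^\perp\otimes I\big):D^2u=0,$$
where $[\![Du]\!]^\perp$ projects onto the orthogonal complement of the range of $Du$. Its $\mathcal D$-solutions are defined by (2) in the standard frames, with the coefficients evaluated at $Du(x)$.

**Theorem 3.** *Let $\Omega\subset\mathbb R^n$ be open with finite measure, and let $g\in W^{1,\infty}(\Omega,\mathbb R^N)$. Then $\Delta_\infty u=0$ has a $\mathcal D$-solution $u\in g+W_0^{1,\infty}(\Omega,\mathbb R^N)$ that is affine near almost every point.*

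*If $N=n$ and $M>\operatorname{ess\,sup}|Dg|_{\rm op}$, one can arrange $Du\in M\cdot O(n)$ a.e. In particular $|Du|^2=nM^2$ and $|\det Du|=M^n$ a.e., and varying $M$ gives infinitely many solutions.*

Here $|\cdot|_{\rm op}$ is the operator norm. Theorem 3 contains both the existence theorem and the corollary of [K, §3], where $N=n$.

### 1.3 Previous proofs, and what is new

The only earlier proof of the degenerate elliptic theorem that I know is the one in [K]. It builds a strictly elliptic regularisation of $\mathbf A$ and proves a uniform degenerate hessian estimate through four auxiliary claims. It then solves the regularised systems, takes weak limits and applies Campanato's theorem on near operators [C]. It finishes with a convergence lemma for Young measures, a characterisation of $\mathcal D$-solutions using measurable selections, and the trace theory of [K2]. The related linear results in [K2] and the recent paper [KT] also use regularisation.

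Our proof needs no regularisation, no limit of approximate solutions and no theory of elliptic systems. Slicing replaces all three. The idea extends the example $u_{x_2x_2}=f$, which [K] solves line by line. One identity replaces the Young measure results. We keep Campanato's contraction argument and the eigenvector frames of [K].

For the $\infty$-Laplacian, [K] combines the Baire category method of Dacorogna and Marcellini [DM] with a theorem on differentiating equations in the $\mathcal D$-sense. The extension to $N\le n$ and more general Hamiltonians in [CKP] also rests on the Baire method, as does the account in the 2026 survey [AK]. Our proof uses neither tool. It iterates one explicit local modification.

Apart from textbook functional analysis and measure theory, we use one classical fact about the scalar Laplacian.

> **(MT)** If $U\subset\mathbb R^k$ is bounded, open and convex, $v\in W_0^{1,2}(U)$ and $\Delta v\in L^2(U)$, then $v\in W^{2,2}(U)$ and $\|D^2v\|_{L^2(U)}\le\|\Delta v\|_{L^2(U)}$.

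For $C^2$ domains this is standard regularity [GT, Theorem 8.12] together with the Miranda–Talenti inequality [T]. The proof in [K] also takes these as known. This case suffices under the hypotheses of [K], because a plane meeting a convex $C^2$ domain cuts its boundary transversally. For general convex domains see [G, §§3.1–3.2]. No result of [K] is used below.

## 2. Proof of Theorem 1

### Step 1. Diagonalisation

The matrices $B^\gamma$ commute, since $B^\gamma B^\delta=0$ for $\gamma\ne\delta$. Let $(E^\alpha)$ be a common orthonormal eigenbasis. In this basis,
$$(\mathbf AQ)_\alpha=A_\alpha Q_\alpha,\qquad(\mathbf A:X)_\alpha=A_\alpha:X_\alpha,\qquad A_\alpha:=\sum_\gamma(E^\alpha\cdot B^\gamma E^\alpha)A^\gamma\ge0.$$
Let $(e_i^\alpha)$ be an orthonormal eigenbasis of $A_\alpha$. These are our frames.

Let $T_\alpha$ be the range of $A_\alpha$. Then $\Pi=\bigoplus E^\alpha\otimes T_\alpha$. Thus $\eta\otimes a\in\Pi$ exactly when $a\in T_\alpha$ for every $\alpha$ with $\eta_\alpha\ne0$. It follows that
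$$\Sigma=\operatorname{span}\{E^\alpha:T_\alpha\ne0\},\qquad\Xi=\bigoplus_\alpha E^\alpha\otimes(T_\alpha\vee T_\alpha).$$
In particular $\mathbf A:Z=\mathbf A:\Xi Z$. So (3) gives a constant $\Lambda$ with
$$|F(x,X)-F(x,Y)|\le\Lambda\,|\Xi(X-Y)|.\tag{4}$$

Fix $\alpha$ with $k=\dim T_\alpha\ge1$, and write $x=(y,z)\in T_\alpha\times T_\alpha^\perp$ in the eigenbasis. Then
$$A_\alpha:D^2=L_\alpha:=\sum_{i=1}^k\lambda_i\,\partial_{y_i}^2,\qquad\lambda_i\ge\nu.$$
The bound follows by using $E^\alpha\otimes e_i^\alpha$ in the definition of $\nu$.

Let $V_\alpha$ be the closure of $C_c^\infty(\Omega)$ in the norm $\|v\|+\|D_yv\|$, and put
$$W_\alpha=\{v\in V_\alpha:D_y^2v\in L^2(\Omega)\}.$$
Then
$$\mathscr W=\bigoplus_{T_\alpha\ne0}W_\alpha E^\alpha,\qquad(G^2u)_\alpha=D_y^2u_\alpha.\tag{5}$$
The inclusion $\subset$ and the formula hold because distributional derivatives pass to $L^2$ limits. For $\supset$, we must approximate $v\in W_\alpha$, together with $D_yv$ and $D_y^2v$, by functions in $W^{2,2}(\Omega)$. Place the origin in $\Omega$. For $0<t<1$, convexity shows that $v(tx)$ is defined on a neighbourhood of $\overline\Omega$. Mollify it and let $t\uparrow1$.

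### Step 2. Slicing

**Lemma 4.** *For each $g\in L^2(\Omega)$ there is exactly one $v\in W_\alpha$ with $L_\alpha v=g$. It satisfies $\nu\|D_y^2v\|\le\|g\|$.*

*Proof.* Integration along lines gives $\|v\|\le\operatorname{diam}(\Omega)\|\partial_{y_1}v\|$ on $V_\alpha$. Hence $\sum\lambda_i\int\partial_{y_i}v\,\partial_{y_i}w$ is an inner product inducing the topology of $V_\alpha$. By the Riesz theorem, exactly one $v\in V_\alpha$ solves $L_\alpha v=g$ in distributions. It remains to estimate $D_y^2v$.

The slices $\Omega_z=\{y:(y,z)\in\Omega\}$ are bounded, open and convex. (If $k=n$, the only slice is $\Omega$.) For a.e. $z$ with $\Omega_z\neq\emptyset$,
$$v(\cdot,z)\in W_0^{1,2}(\Omega_z),\qquad L_\alpha v(\cdot,z)=g(\cdot,z)\in L^2(\Omega_z).$$
For the first assertion, take test functions converging to $v$ in $V_\alpha$. By Fubini's theorem, a subsequence converges in $W^{1,2}(\Omega_z)$ for a.e. $z$. For the second, cover $\Omega$ by countably many open boxes $I\times J\Subset\Omega$. On each box, test the equation with $\varphi(y)\psi(z)$, where $\psi\in C_c^\infty(J)$ is arbitrary and $\varphi$ runs through a countable $C^2$-dense subset of $C_c^\infty(I)$.

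The substitution $y_i=\sqrt{\lambda_i}\,y_i'$ preserves convexity and turns $L_\alpha$ into the Laplacian. So (MT) gives, for a.e. $z$,
$$\nu^2\int_{\Omega_z}|D_y^2v|^2\,dy\le\sum_{i,j}\lambda_i\lambda_j\int_{\Omega_z}|\partial_{y_i}\partial_{y_j}v|^2\,dy\le\int_{\Omega_z}g^2\,dy.$$
Now let $\phi\in C_c^\infty(\Omega,\mathbb R^{k\times k})$. Integration by parts on each slice and the Cauchy–Schwarz inequality give
$$\Big|\int_\Omega v\sum_{i,j}\partial_{y_i}\partial_{y_j}\phi_{ij}\Big|\le\nu^{-1}\|g\|\,\|\phi\|.$$
Thus the distribution $D_y^2v$ lies in $L^2(\Omega)$ and satisfies the bound. ∎

### Step 3. Contraction

By (5) and Lemma 4, $u\mapsto\mathbf A:G^2u$ is a linear bijection from $\mathscr W$ to $L^2(\Omega,\Sigma)$. Its inverse $S$ satisfies $\nu\|G^2Sg\|\le\|g\|$. Define
$$Kg=g-\omega\,\big(F(\cdot,G^2Sg)-f\big).$$
By (4), $K$ maps $L^2(\Omega,\Sigma)$ into itself. Apply (3) with $X=G^2Sg'$ and $Z=G^2S(g-g')$. Since $\mathbf A:Z=g-g'$,
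$$\|Kg-Kg'\|\le c_1\nu\|Z\|+c_2\|g-g'\|\le(c_1+c_2)\|g-g'\|.$$
So $K$ has exactly one fixed point. Equivalently, exactly one $u=Sg\in\mathscr W$ satisfies $F(\cdot,G^2u)=f$ a.e.

### Step 4. Diffuse hessians

Let $w\in\mathscr W$ be arbitrary and let $a,b\in T_\alpha$. On a compact subset of $\Omega$ and for small $h$,
$$\partial_b^{h_2}\partial_a^{h_1}w_\alpha(x)=\int_0^1\!\!\int_0^1\partial_a\partial_bw_\alpha(x+sh_1a+th_2b)\,ds\,dt\quad\text{a.e.}$$
Translations are continuous in $L^2$. Therefore, as $h\to0$,
$$\Xi H_hw\to G^2w\quad\text{in }L^2_{\rm loc}(\Omega),\text{ and hence in measure on }\Omega.\tag{6}$$

Let $\vartheta$ be a diffuse hessian of $w$. In (1), take
$$\Psi(x,X)=|\Phi(X)|\min\{1,|\Xi X-G^2w(x)|\},\qquad\Phi\in C_c(\mathbb S).$$
The limit is zero by (6). Using countably many $\Phi$, we find that for a.e. $x$, the equality $\Xi X=G^2w(x)$ holds for $\vartheta_x$-a.e. $X\in\mathbb S$. By (4),
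$$F(x,X)=F(x,G^2w(x))\quad\text{for }\vartheta_x\text{-a.e. }X\in\mathbb S.\tag{7}$$
For $w=u$ this gives (2), which proves (a).

If $H_hw$ is replaced by $\Xi H_hw$ in (1), then (6) shows that the only limit is $\vartheta_x=\delta_{G^2w(x)}$. Condition (2) then says exactly that $F(\cdot,G^2w)=f$ a.e., that is, $w=u$. If $\Pi=\Sigma\otimes\mathbb R^n$, every $T_\alpha$ is $0$ or $\mathbb R^n$. Then $H_hw=\Xi H_hw$ for all $w\in\mathscr W$, and the two notions of solution coincide. This proves (b).

*Remark.* In the jet formulation of [K, §2.3], $\Phi$ also depends on a gradient variable. The hessian marginal of a diffuse jet is a diffuse hessian, so (7) shows that $u$ is a solution in that formulation too. When $\Pi=\Sigma\otimes\mathbb R^n$ we have $\mathscr W\subset W^{1,2}$, so the gradient marginal is $\delta_{Dw}$ and the two formulations agree.

### Step 5. Boundary values

Let $\Omega$ be strictly convex and $C^1$, with outer normal $\mathbf n$. Fix $\alpha$ with $T_\alpha\neq0$ and a unit vector $a\in T_\alpha$. Since $v=u_\alpha$ lies in $V_\alpha$, its zero extension satisfies $\partial_av\in L^2(\mathbb R^n)$.

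The set $\{a\cdot\mathbf n=0\}\subset\partial\Omega$ is $\mathcal H^{n-1}$-null. Indeed, near one of its points, $\partial\Omega$ is the graph of a strictly convex $C^1$ function $\psi$ over the tangent plane, and the set corresponds to $\{\partial_a\psi=0\}$. This meets each line parallel to $a$ at most once, so it is null by Fubini's theorem.

At any other boundary point $x$, choose the sign of $a$ so that $\kappa=1/(a\cdot\mathbf n(x))$ is positive. The ball $B_r(x)+\kappa ra$ lies beyond the supporting hyperplane at $x$, so $v$ vanishes on it. Integration along $a$ gives
$$r^{-n}\int_{B_r(x)}|v|\le\kappa\,r^{1-n}\int_{B_{(1+\kappa)r}(x)}|\partial_av|.$$
For every $q\in L^1_{\rm loc}(\mathbb R^n)$, one has $r^{1-n}\int_{B_r(x)}|q|\to0$ at $\mathcal H^{n-1}$-a.e. $x$ [EG, §2.4.3]. So the right side tends to zero at $\mathcal H^{n-1}$-a.e. boundary point. Since $|\Omega\cap B_r(x)|$ is comparable to $r^n$, this proves (c). ∎

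## 3. Proof of Theorem 3

Call a locally Lipschitz map *short* on an open set $U$ if $\operatorname{ess\,sup}_K|Du|_{\rm op}<1$ for every compact $K\subset U$. Fix $M>\operatorname{ess\,sup}|Dg|_{\rm op}$. After dividing by $M$, we may assume that $M=1$ and that $g$ is short on $\Omega$.

### Step 1. A local modification

Let $u$ be short on $U$ and differentiable at a point, which we take as the origin. Let $\ell(x)=u(0)+Px$ be its tangent map, so that $|P|_{\rm op}<1$. If $N=n$, the polar decomposition gives
$$P=R(I-C),\qquad R\in O(n),\quad C=C^\top,\quad 0<C\le I.$$
If $N\ne n$, put $C=I$. In both cases let $\rho(x)=(x\cdot Cx)^{1/2}$.

First we flatten $u$. Fix a smooth function $0\le\zeta\le1$ that equals $1$ on $\{\rho\le1\}$ and is supported in $\{\rho<2\}$. With $\zeta_r(x)=\zeta(x/r)$, replace $u$ by $u+\zeta_r(\ell-u)$. The new gradient is
$$(1-\zeta_r)Du+\zeta_rP+(\ell-u)\otimes D\zeta_r.$$
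The last term tends to zero uniformly as $r\to0$. So for small $r$ the new map is short, and it equals $\ell$ on $\{\rho\le r\}$. Call $\{\rho\le r/3\}$ the *core*.

If $N=n$, we also make the map isometric on the core. On $\{\rho\le r\}$, add
$$\chi(s)\,RCx,\qquad s=\frac{\rho(x)}r,\qquad\chi(s)=\min\Big\{1,\frac{1-s}{2s}\Big\}.$$
This term is Lipschitz and vanishes at $s=1$. On the core, $\chi=1$ and the gradient becomes $R$. For $1/3<s<1$, the gradient is $RJ$, where
$$J=I-(1-\chi)C+s\chi'\,\frac{Cx\otimes Cx}{\rho^2}$$
is symmetric. In this range $\chi<1$, $\chi'<0$ and $\chi+s\chi'=-\frac12$. The Cauchy–Schwarz inequality gives $0\le Cx\otimes Cx\le\rho^2C$. Hence
$$-\tfrac12I\le I-\tfrac32C\le J\le I-(1-\chi)C<I.$$
So the modified map is still short outside the core.

### Step 2. Exhaustion

By Rademacher's theorem, Step 1 applies at almost every point of $U$, in arbitrarily small ellipsoids $\{\rho\le2r\}$. Their eccentricities are bounded when the centres range over a compact subset of $U$. If $|U|<\infty$, Vitali's covering theorem therefore gives finitely many disjoint such ellipsoids in $U$ of total measure at least $|U|/2$.

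Modify the map in each of them. The cores have total measure at least $\frac12 6^{-n}|U|$. Remove the cores from $U$ and repeat on the remaining open set, where the map is short.

Starting with $g$ on $\Omega$, we obtain maps $u_m$. A core is never altered again, and the measure of the remaining set decreases geometrically. Each $u_m-g$ has compact support in $\Omega$, and its zero extension is $2$-Lipschitz. The sequence is eventually constant on each core, and the cores are dense in $\Omega$. So $u_m$ converges locally uniformly, and its gradients converge boundedly almost everywhere.

The limit $u$ lies in $g+W_0^{1,\infty}$ and is affine near almost every point. If $N=n$, then $Du\in O(n)$ a.e.

### Step 3. The equation

For a.e. $x$ we have $H_hu(x)=0$ for all small $h$. So the only diffuse hessian is $\delta_0$. The system is linear and homogeneous in the hessian, so (2) holds. ∎

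Exhaustion arguments of this kind are standard for differential inclusions [DM, Ki]. Explicit isometric maps with zero boundary data are constructed in [DMP].

## 4. Proof of Proposition 2

This section is not needed for Theorems 1 and 3. We construct $w\in\mathscr W$ whose only diffuse hessian is $\delta_\infty$. Every nonzero multiple of $w$ then satisfies (2), and its jet version, because test functions vanish near $\infty$.

**A rough function.** Let $\tau=\sum_{j\ge0}\tau_j$ be Takagi's function, where $\tau_j(t)=2^{-j}\operatorname{dist}(2^jt,\mathbb Z)$. We claim that its difference quotients satisfy
$$|\partial^\varepsilon\tau|\to\infty\quad\text{in measure on bounded intervals, as }\varepsilon\to0.\tag{8}$$
We use the classical comparison with a random walk; see [AKa]. The derivatives $\tau_j'$ are independent fair signs on $(0,1)$. Counting their jumps gives $\|\partial^\varepsilon\tau_j-\tau_j'\|_{L^1(0,1)}\le2^{j+2}|\varepsilon|$. Also $0\le\sum_{j\ge m}\tau_j\le2^{-m}$. So, for $2^{-m-1}<|\varepsilon|\le2^{-m}$,
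$$\Big\|\partial^\varepsilon\tau-\sum_{j<m}\tau_j'\Big\|_{L^1(0,1)}\le4+2.$$
The modulus of a sum of $m$ independent fair signs tends to infinity in probability. Markov's inequality and periodicity now give (8).

**A building block.** By hypothesis, some $T_\alpha$ is neither $0$ nor $\mathbb R^n$. Choose unit vectors $b\in T_\alpha$ and $e\perp T_\alpha$, and put
$$\varphi(x)=(1-|x|^2)_+^2,\qquad v_0(x)=\tau(e\cdot x)\,\varphi(x).$$
The factor $\tau(e\cdot x)$ does not depend on $y$, and $\varphi\in C^{1,1}$. So $v_0$, $D_yv_0$ and $D_y^2v_0$ are bounded.

Fix $h_2\ne0$ and any unit vector $a$ with $\theta=a\cdot e\ne0$. We claim that
$$|\partial_a^{h_2}\partial_a^{h_1}v_0|\to\infty\quad\text{in measure on }B_1\cap(B_1-h_2a),\text{ as }h_1\to0.\tag{9}$$
The product rule gives
$$h_2\,\partial_a^{h_2}\partial_a^{h_1}v_0(x)=p\,\varphi(x+h_2a)-q\,\varphi(x)+O(1),$$
where $q=\theta\,(\partial^{\theta h_1}\tau)(e\cdot x)$ and $p=\theta\,(\partial^{\theta h_1}\tau)(e\cdot x+\theta h_2)$. Both $p$ and $q$ are constant on lines parallel to $b$. By (8), every sequence $h_1\to0$ has a subsequence along which $|q|\to\infty$ on almost every such line.

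On the part of such a line inside $B_1\cap(B_1-h_2a)$, the functions $\varphi$ and $\varphi(\cdot+h_2a)$ are monic quartic polynomials in arclength. They are distinct, and hence linearly independent, unless the line lies in the hyperplane $\{|x|=|x+h_2a|\}$. So, on almost every line, each subsequential limit of
$$\frac{p\,\varphi(\cdot+h_2a)-q\,\varphi}{\sqrt{p^2+q^2}}$$
is a nonzero polynomial. It has finitely many zeros, so the modulus of the numerator tends to infinity in measure on that segment. Fubini's theorem and dominated convergence give (9).

**Filling the domain.** Cover almost all of $\Omega$ by disjoint balls $B^j=B_{r_j}(x_j)\Subset\Omega$, and set
$$v=\sum_jr_j^2\,v_0\Big(\frac{x-x_j}{r_j}\Big),\qquad w=vE^\alpha.$$
The series and its first two $y$-derivatives converge in $L^2$. Each term belongs to $V_\alpha$, by mollification. So $w\in\mathscr W$ by (5).

The union of the sets $B^j\cap(B^j-h_2a)$ has measure tending to $|\Omega|$ as $h_2\to0$. Hence (9) gives, for every $R>0$,
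$$\lim_{h_2\to0}\limsup_{h_1\to0}\big|\{x\in\Omega:|\partial_a^{h_2}\partial_a^{h_1}v|\le R\}\big|=0.$$

Now take any frames. Some vector of the frame of $\mathbb R^N$ is not orthogonal to $E^\alpha$. Its associated frame of $\mathbb R^n$ contains a vector $a$ not orthogonal to $e$. The corresponding diagonal entry of $H_hw$ is a fixed nonzero multiple of $\partial_a^{h_2}\partial_a^{h_1}v$. By (1), every diffuse hessian of $w$ therefore equals $\delta_\infty$ almost everywhere. ∎

## References

* **[AK]** H. Abugirda, N. Katzourakis, *An introduction to the vectorial Calculus of Variations in $L^\infty$ and Aronsson PDE systems*, arXiv:2608.15852 (2026).
* **[AKa]** P. Allaart, K. Kawamura, *The Takagi function: a survey*, arXiv:1110.1691.
* **[C]** S. Campanato, *On the condition of nearness between operators*, Ann. Mat. Pura Appl. 167 (1994), 243–256.
* **[CKP]** G. Croce, N. Katzourakis, G. Pisante, *$\mathcal D$-solutions to the system of vectorial Calculus of Variations in $L^\infty$ via the singular value problem*, arXiv:1604.04385.
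* **[DM]** B. Dacorogna, P. Marcellini, *Implicit Partial Differential Equations*, Birkhäuser, 1999.
* **[DMP]** B. Dacorogna, P. Marcellini, E. Paolini, *On the $n$-dimensional Dirichlet problem for isometric maps*, J. Funct. Anal. 255 (2008).
* **[EG]** L. C. Evans, R. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.
* **[G]** P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.
* **[GT]** D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
* **[K]** N. Katzourakis, *Generalised solutions for fully nonlinear PDE systems and existence–uniqueness theorems*, J. Differential Equations 263 (2017), 641–686; arXiv:1501.06164.
* **[K2]** N. Katzourakis, *On linear degenerate elliptic PDE systems with constant coefficients*, Adv. Calc. Var. 9 (2016), 283–291.
* **[KT]** N. Katzourakis, F. Temple, *On general linear degenerate elliptic PDE systems*, arXiv:2607.22888 (2026).
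* **[Ki]** B. Kirchheim, *Rigidity and Geometry of Microstructures*, MPI Leipzig lecture notes, 2003.
* **[T]** G. Talenti, *Sopra una classe di equazioni ellittiche a coefficienti misurabili*, Ann. Mat. Pura Appl. 69 (1965), 285–304.
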